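# A short proof that a damped panel in subsonic flow converges to equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakrishna, Lasiecka and Webster proved that a weakly damped von Karman plate, coupled to a subsonic potential flow, converges strongly to the set of equilibria. Their proof uses a reduction to a delay equation, a global attractor for that equation, and a microlocal estimate for the Neumann problem. We give an elementary proof that needs none of these. Adding an explicit one-dimensional wave to the flow potential cancels the rough Neumann data and leaves a wave equation with a compactly supported $L^2$ source. Huygens' principle and the energy identity then suffice. The proof also removes the assumption that the initial flow has compact support.

## 1. The result

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, and put

$$\mathbb R^3_+=\{X=(x,z):x\in\mathbb R^2,\ z>0\},\qquad K_\rho=\{X\in\mathbb R^3_+:|X|\le\rho\}.$$

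Functions on $\Omega$ are extended by zero, so that $H^2_0(\Omega)\subset H^2(\mathbb R^2)$. We write $\gamma$ for the trace on $z=0$. Throughout,

$$|U|<1,\qquad k>0,\qquad p_0\in L^2(\Omega),\qquad F_0\in H^4(\Omega),\qquad D=\partial_t+U\partial_1 .$$

The flow–plate system is

$$
\begin{cases}
u_{tt}+ku_t+\Delta^2u+f(u)=p_0+\gamma D\phi&\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega,\\
D^2\phi=\Delta\phi&\text{in }\mathbb R^3_+,\\
\phi_z=Du&\text{on }z=0.
\end{cases}\tag{1}
$$

Here $f(u)=-[u,v(u)+F_0]$, the bracket is $[u,g]=u_{11}g_{22}+u_{22}g_{11}-2u_{12}g_{12}$, and $v(u)\in H_0^2(\Omega)$ solves $\Delta^2v=-[u,u]$.

We write $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ for the integral pairings on $\Omega$ and $\mathbb R^3_+$, and $\|\cdot\|$ for either $L^2$ norm. The space of flow potentials is

$$V=\{\phi\in L^6(\mathbb R^3_+):\nabla\phi\in L^2\},\qquad \|\phi\|_V=\|\nabla\phi\|.$$

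Restrictions of $C_c^\infty(\mathbb R^3)$ functions are dense in $V$, and

$$\|\phi\|_{H^1(K_\rho)}+\|\gamma\phi\|_{L^2(\Omega)}\le C_\rho\|\nabla\phi\|.$$

The stationary set $\mathcal N$ consists of the pairs $(\hat u,\hat\phi)\in H_0^2(\Omega)\times V$ such that, for all $g\in H^2_0(\Omega)$ and $\xi\in V$,

$$
\begin{aligned}
\langle\Delta\hat u,\Delta g\rangle+\langle f(\hat u)-p_0,g\rangle+U\langle\gamma\hat\phi,\partial_1g\rangle&=0,\\
(\nabla\hat\phi,\nabla\xi)-U^2(\partial_1\hat\phi,\partial_1\xi)+U\langle\partial_1\hat u,\gamma\xi\rangle&=0.
\end{aligned}\tag{2}
$$

The paper [2] uses $W_1=V+\mathbb R$ with the gradient seminorm. This makes no difference, since constants added to $\hat\phi$ or $\xi$ drop out of (2).

**Theorem.** *Let $(u,\phi)$ be the solution of (1) with any initial data*

$$(u_0,u_1,\phi_0,\phi_1)\in H_0^2(\Omega)\times L^2(\Omega)\times H^1(\mathbb R^3_+)\times L^2(\mathbb R^3_+).$$

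*Then, for every $\rho>0$,*

$$
\lim_{t\to\infty}\ \inf_{(\hat u,\hat\phi)\in\mathcal N}\Big\{\|u(t)-\hat u\|_{H^2(\Omega)}^2+\|u_t(t)\|^2+\|\phi(t)-\hat\phi\|^2_{H^1(K_\rho)}+\|\phi_t(t)\|^2_{L^2(K_\rho)}\Big\}=0 .
$$

*If the points of $\mathcal N$ are isolated, the solution converges in these norms to a single point of $\mathcal N$.*

### Previous results

Convergence to $\mathcal N$ was first proved for regularized plates. Chueshov and Lasiecka [5] and Balakrishna and Webster [3] treat rotational inertia with stronger damping. Ryzhkova [9] treats thermal effects.

For (1) itself, Lasiecka and Webster [7] proved strong convergence for smooth data and weak convergence for finite-energy data. They obtained strong convergence at finite energy under large viscous and static damping [7], and for Berger's plate under large viscous damping [8].

The best result is due to Balakrishna, Lasiecka and Webster [2, Theorem 2.1 and Corollary 2.2]. It is the theorem above for compactly supported $\phi_0,\phi_1$. Theirs is the only earlier proof I know of. It uses:

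1. the reduction of (1) to a plate equation with delay;
2. the compact attractor for that equation, constructed in [6];
3. a Barbalat argument for the plate velocity;
4. microlocal interior and trace estimates for the Neumann problem in anisotropic spaces;
5. an energy argument that passes from time averages to fixed times.

### What is new

The main contribution is a proof that dispenses with items 1–4. It also shows that the support assumption is unnecessary.

The obstacle is that the Neumann datum $Du$ is only in $L^2$, and general $L^2$ Neumann data do not produce finite-energy waves. We cancel this datum exactly with the function

$$u(x-Uze_1,\ t-z).$$

This function solves the flow equation up to a translate of $-\Delta u$, and the plate energy controls $\Delta u$ in $L^2$. That replaces the microlocal analysis. The attractor is replaced by testing the plate equation once, against $u-\hat u$.

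Several ideas come from elsewhere. The added function is the wave of classical piston theory [1]. The insight that the spatial regularity of the plate compensates for the Neumann loss is due to [2], in microlocal form. Huygens' principle is a standard tool for this model [5, 7]. Step 3 below is a version of Ball's energy method [4], and is related to item 5.

The only result about (1) that we import is its well-posedness, which [2] also imports. Section 2 recalls it and reproves the known energy bound. The new argument is in Sections 3 and 4.

## 2. Solutions and the energy bound

We use Webster's well-posedness theorem [10], as stated with damping in [7, §1.4]. (The sign of $U$ is immaterial, by reflection in $x_1$.)

> For data in $H_0^2\times L^2\times H^1\times L^2$, system (1) has a unique global generalized solution. That is, $(u,u_t,\phi,\phi_t)$ is continuous in this space and is, uniformly on bounded time intervals, a limit of strong solutions.

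These are the solutions considered in [2]. They satisfy the weak forms

$$\int\Big[\langle\Delta u,\Delta\eta\rangle-\langle u_t,\eta_t\rangle+\langle ku_t+f(u)-p_0,\eta\rangle+\langle\gamma\phi,D\eta\rangle\Big]dt=0,\tag{3}$$

$$\int\Big[(\nabla\phi,\nabla\zeta)-(D\phi,D\zeta)+\langle Du,\gamma\zeta\rangle\Big]dt=0.\tag{4}$$

Here $\eta\in C(H_0^2)\cap C^1(L^2)$ has compact support in $t>0$, and $\zeta\in C_c^\infty(\mathbb R^3\times(0,\infty))$. They also satisfy the energy identity

$$\frac{d\mathcal E}{dt}=-k\|u_t\|^2,\qquad \mathcal E=e+\Pi(u)+U\langle\gamma\phi,\partial_1u\rangle+E(\phi),\tag{5}$$

where

$$
\begin{aligned}
e&=\tfrac12\big(\|u_t\|^2+\|\Delta u\|^2\big),\\
\Pi(u)&=\tfrac14\|\Delta v(u)\|^2-\tfrac12\langle[u,u],F_0\rangle-\langle p_0,u\rangle,\\
E(\phi)&=\tfrac12\big(\|\phi_t\|^2+\|\nabla\phi\|^2-U^2\|\partial_1\phi\|^2\big).
\end{aligned}
$$

For strong solutions, (3) and (4) follow by integration by parts, and (5) follows from the multipliers $u_t$ and $\phi_t$. The coupling terms add up to

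$$\langle\gamma D\phi,u_t\rangle-\langle Du,\gamma\phi_t\rangle=-U\tfrac{d}{dt}\langle\gamma\phi,\partial_1u\rangle .$$

This fixes the coefficient $U$ in (5), which is printed as $2U$ in [2, 7]. All three identities, with (5) integrated in time, pass to generalized solutions by continuity.

The next lemma is known [5, 10]. We include a proof to keep the paper self-contained.

**Lemma 1.**

*(a) The map $f:H_0^2\to L^1$ is Lipschitz on bounded sets. If $u_j\rightharpoonup u$ in $H_0^2$, then $v(u_j)\to v(u)$ in $H_0^2$ and $\Pi(u_j)\to\Pi(u)$.*

*(b) Every solution satisfies*

$$\sup_{t\ge0}\big(\|\Delta u\|+\|u_t\|+\|\nabla\phi\|+\|\phi_t\|\big)<\infty,\qquad\int_0^\infty\|u_t\|^2dt<\infty.\tag{6}$$

*Proof.* (a) The bracket is a bounded bilinear map $H^2\times H^2\to L^1$. The embedding $H_0^2\subset C(\overline\Omega)$ is compact, and by duality so is $L^1\subset H^{-2}$. In particular $v$ is a bounded quadratic map on $H^2_0$, which gives the claim about $f$.

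Integration by parts gives

$$\langle[u,u],g\rangle=\langle[u,g],u\rangle\qquad(u\in H_0^2,\ g\in H^2).\tag{7}$$

If $u_j\rightharpoonup u$, then $u_j\to u$ uniformly. Hence $\langle[u_j,u_j],g\rangle\to\langle[u,u],g\rangle$ for every $g\in H^2$, by (7). The sequence $[u_j,u_j]$ is precompact in $H^{-2}$, so it converges there to $[u,u]$. The claims about $v$ and $\Pi$ follow.

(b) We first show that for every $\varepsilon>0$ there is $M_\varepsilon$ with

$$\|\nabla u\|^2\le\varepsilon\big(\|\Delta u\|^2+\|\Delta v(u)\|^2\big)+M_\varepsilon\qquad(u\in H_0^2).\tag{8}$$

Otherwise there are $u_j$ with $\lambda_j=\|\nabla u_j\|\to\infty$ such that $g_j=u_j/\lambda_j$ satisfies

$$\|\Delta g_j\|^2+\lambda_j^2\|\Delta v(g_j)\|^2\le1/\varepsilon.$$

A weak subsequential limit $g\in H_0^2$ has $\|\nabla g\|=1$. By (a) it has $v(g)=0$, so $[g,g]=0$. But (7) gives $\langle[g,g],|x|^2\rangle=2\langle\Delta g,g\rangle=-2$, a contradiction.

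Now put $Q=\|u_t\|^2+\|\Delta u\|^2+\|\Delta v(u)\|^2+\|\phi_t\|^2+\|\nabla\phi\|^2$. We have

$$|\langle[u,u],F_0\rangle|\le C\|\Delta u\|\,\|u\|,\qquad|\langle\gamma\phi,\partial_1u\rangle|\le C\|\nabla\phi\|\,\|\nabla u\|,$$

the first by (7). Since $|U|<1$, the inequalities of Young and Poincaré give $\mathcal E\ge cQ-C\|\nabla u\|^2-C$ for some $c>0$. By (8), $\mathcal E\ge \frac c2Q-C'$. Together with (5), this proves (6). ∎

## 3. Cancelling the Neumann data

Fix $\theta\in C_c^\infty((-1,1))$ with $\theta=1$ near $0$. For $y\in C(H^2(\mathbb R^2))\cap C^1(L^2(\mathbb R^2))$ and $0\le z\le1$, set

$$w(x,z,t)=y(x-Uze_1,\ t-z),$$

$$W[y]=\theta(z)w,\qquad S[y]=-\theta\,\Delta_xw-2\theta'w_z-\theta''w .$$

Extend $W[y]$ and $S[y]$ by zero to $z>1$. Both depend linearly on $y$, and both are independent of $t$ if $y$ is. The chain rule gives

$$w_z=-Dw.\tag{9}$$

Translations in $x$ preserve norms, and integration in $z$ becomes integration in time. Therefore

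$$\|W[y](t)\|_{H^1}^2+\|\partial_tW[y](t)\|^2+\|S[y](t)\|^2\le C\int_{t-1}^t\big(\|y(s)\|_{H^2}^2+\|y_t(s)\|^2\big)ds.\tag{10}$$

Applying (10) to $y(\cdot+h)-y$ shows that $(W[y],\partial_tW[y],S[y])$ is continuous in time with values in $H^1\times L^2\times L^2$.

For our solution and $t\ge1$, define

$$\psi=\phi+W[u],\qquad S=S[u].$$

Then $(\psi,\psi_t)$ is continuous in $V\times L^2$. Both $W[u]$ and $S$ vanish outside $K_{R}$, where $R=2+\sup_\Omega|x|$. By (6) and (10), $\|S(t)\|$ is bounded.

**Lemma 2.** *After even extension in $z$,*

$$D^2\psi-\Delta\psi=S\quad\text{in }\mathcal D'(\mathbb R^3\times(1,\infty)).$$

*Proof.* For smooth $y$, (9) gives $w_{zz}=D^2w$. Hence

$$(D^2-\Delta)W[y]=S[y],\qquad\partial_zW[y]\big|_{z=0}=-Dy .$$

For $\zeta\in C_c^\infty(\mathbb R^3\times(1,\infty))$, Green's formula then gives

$$\int\Big[(\nabla W[y],\nabla\zeta)-(DW[y],D\zeta)-\int_{\mathbb R^2}Dy\,\gamma\zeta\,dx\Big]dt=\int(S[y],\zeta)\,dt .$$

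By mollification in $(x,t)$ and (10), this also holds for $y=u$. When we add (4), the boundary terms cancel:

$$\int\big[(\nabla\psi,\nabla\zeta)-(D\psi,D\zeta)\big]dt=\int(S,\zeta)\,dt .$$

Applying this to $\zeta(x,z,t)+\zeta(x,-z,t)$ proves the lemma. ∎

So $\psi$ is a finite-energy solution of a constant-coefficient wave equation in the whole space. We identify functions on $\mathbb R^3_+$ with their even extensions. Let $G(s)$ be the solution group of $D^2\varphi=\Delta\varphi$, acting on $(\varphi,\varphi_t)\in V\times L^2$. It conserves $E$, and $E^{1/2}$ is an equivalent norm because $|U|<1$. Write

$$\mathcal H_\rho=H^1(K_\rho)\times L^2(K_\rho).$$

**Lemma 3.** *We have $\frac{d}{dt}E(\psi)=(S,\psi_t)$. Moreover, if $\rho\ge R$ and $T=2\rho/(1-|U|)$, then*

$$(\psi,\psi_t)(t)=\int_0^{T}G(s)\big(0,S(t-s)\big)\,ds+o(1)\quad\text{in }\mathcal H_\rho\text{ as }t\to\infty.\tag{11}$$

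*Proof.* Since $S\in C(L^2)$, Lemma 2 gives the usual energy identity, which is the first claim. It also gives Duhamel's formula

$$(\psi,\psi_t)(t)=G(t-1)(\psi,\psi_t)(1)+\int_0^{t-1}G(s)\big(0,S(t-s)\big)\,ds.$$

Suppose that $D^2\varphi=\Delta\varphi$ and that the data of $\varphi$ are supported in $|X|\le\rho$. Then $\varphi(X+Use_1,s)$ solves the ordinary wave equation in $\mathbb R^3$. By the strong Huygens principle, $\varphi(X,s)=0$ when $|X-Use_1|<s-\rho$. This region contains $K_\rho$ when $s>T$. So on $K_\rho$ the Duhamel integral stops at $T$.

The same argument, with a larger radius, shows that any compactly supported data $Y$ have $G(s)Y=0$ on $K_\rho$ for large $s$. Such data are dense, and $G(s)$ is uniformly bounded. Hence $G(s)Y\to0$ in $\mathcal H_\rho$ for every $Y\in V\times L^2$. This disposes of the first term. ∎

## 4. Proof of the theorem

Let $t_n\to\infty$. A subscript $n$ denotes translation in time, as in $u_n(t)=u(t_n+t)$. By (6), we may pass to a subsequence with

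$$u(t_n)\rightharpoonup\hat u\ \text{ in }H_0^2,\qquad\phi(t_n)\rightharpoonup\hat\phi\ \text{ in }V.$$

We will show that $(\hat u,\hat\phi)\in\mathcal N$ and that, for every $\rho\ge R$,

$$(u,u_t,\phi,\phi_t)(t_n)\to(\hat u,0,\hat\phi,0)\quad\text{in }H_0^2\times L^2\times\mathcal H_\rho.\tag{12}$$

Since the original sequence was arbitrary, this proves the first assertion of the theorem.

**Step 1. The plate converges in time average.** By (6), $\partial_tu_n\to0$ in $L^2(I;L^2)$ for every bounded interval $I$. So $y_n(t)=u_n(t)-\hat u$ tends to $0$ in $L^2$ for each $t$. It is uniformly bounded in $H_0^2$. Therefore, for each $t$,

$$y_n(t)\to0\quad\text{weakly in }H_0^2\text{ and strongly in }H^1\cap L^\infty.\tag{13}$$

Let $0\le\chi\in C_c^\infty(\mathbb R)$. Test the translate of (3) with $\eta=\chi y_n$. By (6) and Lemma 1(a), $u_t$ and $\gamma\phi$ are bounded in $L^2(\Omega)$, and $f(u)$ is bounded in $L^1$. Thus

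$$\Big|\int\chi\langle\Delta u_n,\Delta y_n\rangle\,dt\Big|\le C\int_{\operatorname{supp}\chi}\big(\|\partial_tu_n\|+\|y_n\|_{H^1}+\|y_n\|_{L^\infty}\big)dt\to0,$$

by (13) and dominated convergence. For the same reason, $\int\chi\langle\Delta\hat u,\Delta y_n\rangle\,dt\to0$. Subtracting gives $\int\chi\|\Delta y_n\|^2dt\to0$. Hence

$$\int_I\big(\|u_n-\hat u\|_{H^2}^2+\|\partial_tu_n\|^2\big)dt\to0\quad\text{for every bounded interval }I.\tag{14}$$

**Step 2. The flow converges at each time.** Apply (10) to $y_n$ and use (14). Locally uniformly in $t$,

$$S_n(t)\to S[\hat u]\ \text{ in }L^2,\qquad\big(W[u_n],\partial_tW[u_n]\big)(t)\to(W[\hat u],0)\ \text{ in }H^1\times L^2 .$$

By (11), again locally uniformly in $t$,

$$(\psi_n,\partial_t\psi_n)(t)\to(a,b):=\int_0^TG(s)\big(0,S[\hat u]\big)\,ds\quad\text{in }\mathcal H_\rho .$$

This limit does not depend on $t$. Passing to the limit in $\psi_n(1)-\psi_n(0)=\int_0^1\partial_t\psi_n\,dt$ gives $b=0$ on $K_\rho$.

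It follows that $\phi_n=\psi_n-W[u_n]$ also has a time-independent limit on $K_\rho$. Taking $t=0$ identifies this limit as $\hat\phi$. So, locally uniformly in $t$ and for every $\rho\ge R$,

$$(\phi_n,\partial_t\phi_n)(t)\to(\hat\phi,0),\qquad(\psi_n,\partial_t\psi_n)(t)\to(\hat\phi+W[\hat u],0)\quad\text{in }\mathcal H_\rho.\tag{15}$$

**Step 3. The plate converges at the times $t_n$.** Write $\mathcal E=e+\ell+E(\psi)$, where

$$\ell=\Pi(u)+U\langle\gamma\phi,\partial_1u\rangle+E(\phi)-E(\psi).$$

Since $\phi=\psi$ outside $K_R$, the difference $E(\phi)-E(\psi)$ is an integral over $K_R$. The functions $\ell_n$ are uniformly bounded on $[0,1]$. By (13), (15) and Lemma 1(a), they converge at every $t\in[0,1]$ to one and the same constant. Hence

$$\ell_n(0)-\int_0^1\ell_n\,dt\to0.$$

By (5) and Lemma 3, $\frac d{dt}(e+\ell)=-k\|u_t\|^2-(S,\psi_t)$. So (14) and (15) give

$$\Big|(e_n+\ell_n)(0)-\int_0^1(e_n+\ell_n)\,dt\Big|\le\int_0^1\Big(k\|\partial_tu_n\|^2+C\|\partial_t\psi_n\|_{L^2(K_R)}\Big)dt\to0 .$$

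The last two displays and (14) show that

$$\lim_{n\to\infty} e(t_n)=\lim_{n\to\infty}\int_0^1e_n\,dt=\tfrac12\|\Delta\hat u\|^2.$$

Since $u(t_n)\rightharpoonup\hat u$ in $H^2_0$, we conclude that

$$\|u_t(t_n)\|^2+\|\Delta(u(t_n)-\hat u)\|^2=2e(t_n)-2\langle\Delta u(t_n),\Delta\hat u\rangle+\|\Delta\hat u\|^2\to0 .$$

Together with (15) at $t=0$, this is (12).

**Step 4. The limit is stationary.** Choose $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=1$. In (3) and (4), take

$$\eta=\chi(t-t_n)g,\qquad\zeta=\chi(t-t_n)\xi,\qquad g\in H_0^2,\quad\xi\in C_c^\infty(\mathbb R^3).$$

Pass to the limit using (14), (15) and the Lipschitz property of $f$. The terms containing $\chi'$ vanish, because the limits are independent of time and $\int\chi'=0$. What remains is (2), which extends to all $\xi\in V$ by density. So $(\hat u,\hat\phi)\in\mathcal N$, and the first assertion is proved.

**Isolated equilibria.** By (12), the continuous curve $u(t)$ is precompact in $H_0^2$. Its set of limit points as $t\to\infty$ is therefore connected. Since $|U|<1$, the second equation of (2) determines $\hat\phi\in V$ as a bounded linear function of $\hat u$, by the Lax–Milgram lemma. Hence the limits $(\hat u,\hat\phi)$ occurring in (12) form a connected subset of $\mathcal N$. If the points of $\mathcal N$ are isolated, this subset is a single point, and the whole trajectory converges to it. ∎
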